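\documentclass{article}

\usepackage{amsmath,amssymb,amsfonts,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\qed}{{\hfill\rule{4pt}{7pt}}}
\def\pf{\noindent {\it Proof.} }
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Exponentially improved upper bounds of permutation codes under Kendall's $\tau$-metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A_K(n,d)$ be the largest size of a permutation code of length $n$ and Kendall's $\tau$-distance $d$. We improve the sphere-packing bound by a factor exponential in $n$ whenever $d$ is at least linear in $n$ and at most $\frac12\binom n2$. For $n\ll d\ll n^2$ we prove $A_K(n,d)^{1/n}\le(\pi^{-3/2}+o(1))\,n^2/d$. This reduces the ratio between the upper bound and the Gilbert-Varshamov bound from $(2+o(1))^n$ to less than $1.33^n$. For $d=\delta\binom n2$ we show that permutation codes obey the Kabatiansky-Levenshtein bound for spherical codes of angle $\pi\delta$. In particular, the exponent of $A_K(n,d)$ at $\delta=\frac12-\epsilon$ is determined up to a factor $O(\log(1/\epsilon))$. The proofs represent a permutation by real charge levels and send these levels through a classical-quantum channel.
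\end{abstract}

\section{Introduction}

In the rank modulation scheme for flash memories \cite{Jiang}, a group of $n$ cells stores the permutation that sorts their charge levels. A small drift of the charges exchanges neighbouring ranks, so errors are measured by Kendall's $\tau$-metric \cite{Jiang2}. The basic question is how many permutations can be chosen at pairwise distance at least $d$.

For fixed $d$ the answer is known up to a constant factor. This is due to Barg and Mazumdar \cite{Barg}, and the constant was improved by Wang, Zhang, Yang and Ge \cite{WZYG}. At the other end, above half the diameter, both papers give Plotkin-type bounds. When every cell is subject to drift, however, the number of errors is at least linear in $n$, and in this range the known bounds are exponentially far apart. The sphere-packing bound has been refined by anticodes \cite{Buzaglo}, coherent configurations \cite{Lim}, representation theory \cite{Abdollahi} and eigenvalue methods \cite{Abiad}. To our knowledge, none of these refinements has changed its exponent below half the diameter. One obstacle, noted in \cite{Barg}, is that the underlying graph is not distance-regular.

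In this paper we improve that exponent throughout the range. Our starting point is the ``pretty good criterion'' of Alrabiah and Guruswami \cite{AG}, which bounds the rate of a binary code by the capacity of a classical-quantum channel; see \cite{ABCR} for constant-composition codes. A permutation is described by $\binom n2$ pairwise comparisons, but sending these bits separately would give a bound of order $n^2$ on a quantity that is at most $n\ln n$. We send the $n$ charge levels instead, and test the comparisons on pairs of outputs. Our channels use Gaussian states with interlacing spectra. Such parameters come from the recent bounds for spherical codes in \cite{OpenAI} and their bosonic formulation by Salmon \cite{Salmon}. All the properties of these channels that we need are proved below.

Section \ref{preliminary} recalls the known bounds and introduces the channel models. Section \ref{general} proves a general upper bound. Section \ref{large} applies it to Gaussian channels and contains the main results, Theorems \ref{main1} and \ref{main2}. Section \ref{linear} extends the exponential improvement to all distances of at least linear order. Section \ref{conclusion} states what remains open.

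\section{Preliminaries} \label{preliminary}

Throughout, $N=\binom n2$, and $a\ll b$ means $a/b\to0$. A permutation $\sigma\in S_n$ is written as $[\sigma(1),\dots,\sigma(n)]$, and $I(\sigma)$ is its number of inversions. The letter $\pi$ always denotes the constant.

\subsection{Kendall's $\tau$-metric}

The {\it Kendall's $\tau$-distance} $d_K(\sigma,\tau)=I(\sigma^{-1}\tau)$ is the number of pairs of symbols that appear in opposite orders in $\sigma$ and $\tau$. It satisfies $d_K(\gamma\sigma,\gamma\tau)=d_K(\sigma,\tau)$ for every $\gamma\in S_n$. Put $s_{ij}(\sigma)=1$ if $i$ precedes $j$ in $\sigma$, and $s_{ij}(\sigma)=-1$ otherwise. Then
\begin{equation}\label{pairs}
\sum_{i<j}s_{ij}(\sigma)s_{ij}(\tau)=N-2d_K(\sigma,\tau).
\end{equation}
Let $A_K(n,d)$ be the largest size of a subset of $S_n$ with pairwise distances at least $d$. For real $w\ge0$, let $B_K(w)$ be the size of a ball of radius $w$. The Gilbert-Varshamov and sphere-packing bounds read as follows.

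\begin{prop}{\rm\cite{Jiang2}} \label{classical}
\[
\frac{n!}{B_K(d-1)}\le A_K(n,d)\le\frac{n!}{B_K(\lfloor\frac{d-1}2\rfloor)}.
\]
\end{prop}

For even $d$, Buzaglo and Etzion \cite{Buzaglo} replace the last ball by the union of two balls of radius $d/2-1$ with adjacent centers. This union lies in a ball of radius $d/2$, so neither upper bound is smaller than $n!/B_K(d/2)$.

\begin{prop}{\rm\cite{Barg}}
\begin{enumerate}
\item If $d=\Theta(n^{1+\epsilon})$ with $0<\epsilon<1$, then $\ln A_K(n,d)=(1-\epsilon+o(1))\,n\ln n$.
\item If $d>N/2$, then $A_K(n,d)\le 2d/(2d-N)$.
\end{enumerate}
\end{prop}

\subsection{Volumes of balls}

The estimates in this subsection are standard. For $\beta>0$, the {\it Mallows distribution} \cite{Mallows} is
\[
P_\beta(\tau)=\frac{e^{-\beta I(\tau)}}{Z_\beta},\qquad Z_\beta=\prod_{i=1}^n\frac{1-e^{-i\beta}}{1-e^{-\beta}}.
\]
Let $x(i)$ count the inversions that $i$ forms with smaller symbols. Under $P_\beta$ these variables are independent, and $x(i)$ is distributed as a geometric variable of ratio $e^{-\beta}$ reduced modulo $i$. The remainder and the quotient in this reduction are independent, so $\operatorname{Var}x(i)\le e^{-\beta}/(1-e^{-\beta})^2\le\beta^{-2}$. With $F(y)=y/(e^y-1)$, we get
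\begin{equation}\label{moments}
\E\,x(i)=\frac{F(\beta)-F(i\beta)}{\beta},\qquad \operatorname{Var}(\beta I)\le n.
\end{equation}

For $0<w<N/2$, let $\beta_w$ be the parameter for which $\E I=w$, and let $h(w)$ be the entropy of $P_{\beta_w}$. Then $h(w)=\min_\beta(\ln Z_\beta+\beta w)$, so $h$ is concave and $h'(w)=\beta_w$. Every point of the ball of radius $w$ about the identity has probability at least $e^{-h(w)}$. Together with Chebyshev's inequality, this gives
\begin{equation}\label{volume}
\ln B_K(w)\le h(w)\le\ln B_K(w+2\sqrt n/\beta_w)+2\sqrt n+1.
\end{equation}

\begin{prop} \label{asymptotic}
\begin{enumerate}
\item If $n\ll d\ll n^2$, the $n$-th roots of the two bounds in Proposition \ref{classical} are $(e^{-2}+o(1))\,n^2/d$ and $(2e^{-2}+o(1))\,n^2/d$.
\item If $d=\lceil\delta N\rceil$ with $0<\delta\le\frac12$ fixed, the two bounds are $e^{nR_0(\delta)+o(n)}$ and $e^{nR_0(\delta/2)+o(n)}$, where
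\[
R_0(\delta)=\sup_{b>0}\Big\{\frac{b(1-2\delta)}4-\int_0^1\ln\frac{\sinh(by/2)}{by/2}\,dy\Big\}.
\]
Moreover, $R_0(\frac12-\epsilon)\ge\frac92\epsilon^2$.
\end{enumerate}
\end{prop}

\pf
Both $\sum_iF(i\beta)$ and $-\sum_i\ln(1-e^{-i\beta})$ are $O(1/\beta)$. Hence for $1/n\ll\beta\ll1$ the mean of $I$ is $(1+o(1))n/\beta$ and the entropy is $n\ln(e/\beta)+o(n)$. By (\ref{volume}), $B_K(w)^{1/n}=(1+o(1))ew/n$ for $n\ll w\ll n^2$, which gives the first part. For the second part, put $\beta=b/n$, pass to the Riemann integral in $\frac1n\ln(Z_\beta/n!)$, and use (\ref{volume}) again. The last claim follows from $\ln(\sinh y/y)\le y^2/6$ with $b=18\epsilon$.\qed

\subsection{Channel models}

A {\it state} is a positive operator of trace one on a separable Hilbert space. By a {\it channel} we mean a random pair $(\sigma,\rho)$, where $\sigma$ is uniform on $S_n$ and $\rho$ is a state. We write $\bar\rho=\E\rho$. Classical channels are those in which all the states are diagonal.

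The {\it surprisal} of a random state $\rho$ is the following random variable. Draw $\rho$, draw one of its eigenvalues $\lambda$ (listed with multiplicity) with probability $\lambda$, and return $-\ln\lambda$. The surprisal of a tensor product of independent random states is a sum of independent surprisals.

For a state $\omega$ and bounded self-adjoint operators $T,U$, put
\[
\langle T,U\rangle_\omega=\tr(T\omega^{1/2}U\omega^{1/2}).
\]
This symmetric bilinear form is positive semidefinite. We use two classical facts.

\begin{lemma}{\rm\cite{WY,Lieb}} \label{concave}
For fixed $T$, the function $\omega\mapsto\langle T,T\rangle_\omega$ is concave.
\end{lemma}

\begin{lemma}{\rm\cite{Douglas}} \label{factor}
If $0\le A\le\omega$, there is a unique operator $0\le\Lambda\le1$ that vanishes on $\ker\omega$ and satisfies $A=\omega^{1/2}\Lambda\omega^{1/2}$.
\end{lemma}

\section{A general upper bound} \label{general}

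The next theorem is a version of the criterion of \cite{AG} for Kendall's $\tau$-metric. Its first step counts pairs of symbols, as in the Plotkin-type bound of \cite{WZYG}, and averages over all translates of the code. Its second step is a strong converse in the manner of \cite{Winter}.

\begin{theorem} \label{criterion}
Let $(\sigma,\rho)$ be a channel, let $T_{ij}$ $(i<j)$ be bounded self-adjoint operators, and define $\bar d$ by
\begin{equation}\label{dbar}
N-2\bar d=\sum_{i<j}\Big(2\,\E\big[s_{ij}(\sigma)\tr(T_{ij}\rho)\big]-\langle T_{ij},T_{ij}\rangle_{\bar\rho}\Big).
\end{equation}
Suppose that the surprisals $J$ of $\rho$ and $\bar J$ of $\bar\rho$ have variances at most $V$, where $V>0$. If $\bar d\le(1-\eta)d$ with $0<\eta<1$, then
\[
\ln A_K(n,d)\le\E\bar J-\E J+\sqrt{32V/\eta}+\ln(4/\eta).
\]
\end{theorem}

\pf
Let $\mathcal C$ be a code of size $M$ and distance at least $d$. Put $\rho_c=\E[\rho\mid\sigma=c]$, and for $\gamma\in S_n$ put $\omega_\gamma=\frac1M\sum_{c\in\gamma\mathcal C}\rho_c$. A uniform element of a uniform translate $\gamma\mathcal C$ is uniform on $S_n$. In particular, the average of $\omega_\gamma$ is $\bar\rho$.

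Fix $\gamma$ and write $\omega=\omega_\gamma$. Lemma \ref{factor} gives operators $\Lambda_c$, $c\in\gamma\mathcal C$, with $\rho_c/M=\omega^{1/2}\Lambda_c\omega^{1/2}$. Their sum is the projection onto $(\ker\omega)^\perp$; they form the pretty good measurement. Thus
\[
P(c,c')=\langle\Lambda_c,\Lambda_{c'}\rangle_\omega=\frac1M\tr(\Lambda_{c'}\rho_c)
\]
is a probability distribution on pairs of elements of $\gamma\mathcal C$. Let $p_\gamma=\sum_cP(c,c)$, and let $p$ be the average of $p_\gamma$. We bound $p$ from both sides.

Put $U_{ij}=\sum_cs_{ij}(c)\Lambda_c$. Since $\gamma\mathcal C$ has distance at least $d$, (\ref{pairs}) gives
\[
\sum_{i<j}\langle U_{ij},U_{ij}\rangle_\omega=N-2\sum_{c,c'}P(c,c')d_K(c,c')\le N-2d(1-p_\gamma).
\]
On the other hand, expanding $\langle U_{ij}-T_{ij},U_{ij}-T_{ij}\rangle_\omega\ge0$ gives
\[
\langle U_{ij},U_{ij}\rangle_\omega\ge\frac2M\sum_{c\in\gamma\mathcal C}s_{ij}(c)\tr(T_{ij}\rho_c)-\langle T_{ij},T_{ij}\rangle_\omega.
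\]
Sum over $i<j$, average over $\gamma$, and apply Lemma \ref{concave} to the last term. We obtain $N-2d(1-p)\ge N-2\bar d$, and therefore $p\ge\eta$.

Now let $a=\sqrt{8V/\eta}$. Let $\Pi$ be the spectral projection of $\bar\rho$ onto the eigenvalues that are at least $e^{-\E\bar J-a}$. Let $\rho^+$ be the part of $\rho$ with eigenvalues greater than $e^{-\E J+a}$, and put $\rho_c^+=\E[\rho^+\mid\sigma=c]$. Then
\[
\tr\Pi\le e^{\E\bar J+a},\qquad \rho_c\le e^{-\E J+a}\cdot1+\rho_c^+.
\]
By Chebyshev's inequality, both $\tr((1-\Pi)\bar\rho)$ and $\E\tr\rho^+$ are at most $\eta/8$. Every $0\le\Lambda\le1$ satisfies
\[
\Lambda\le2\Pi\Lambda\Pi+2(1-\Pi)\Lambda(1-\Pi)\le2\Pi\Lambda\Pi+2(1-\Pi),
\]
so
\[
\tr(\Lambda_c\rho_c)\le2e^{-\E J+a}\tr(\Pi\Lambda_c)+2\tr\rho_c^++2\tr((1-\Pi)\rho_c).
\]
Average over $c\in\gamma\mathcal C$ and over $\gamma$, using $\sum_c\Lambda_c\le1$. This yields
\[
\eta\le p\le\frac2M\,e^{\E\bar J-\E J+2a}+\frac\eta2,
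\]
and the theorem follows.\qed

\section{Upper bounds for large distances} \label{large}

\subsection{A Gaussian channel on the charge levels}

For $\nu\ge1$ put
\[
G(\nu)=\frac{\nu+1}2\ln\frac{\nu+1}2-\frac{\nu-1}2\ln\frac{\nu-1}2,
\]
with $G(1)=0$. Let $\varphi_Q$ be the centered Gaussian density on $\R^r$ with covariance matrix $Q$. For $y\in\R^r$, let $\Gamma_{Q,y}$ be the operator on $L^2(\R^r)$ with kernel
\[
\Gamma_{Q,y}(u,u')=\varphi_Q\Big(\frac{u+u'}2-y\Big)\,e^{-|u-u'|^2/8}.
\]

\begin{lemma} \label{mehler}
Let $Q$ have eigenvalues $\nu_1^2,\dots,\nu_r^2$, with all $\nu_j\ge1$.
\begin{enumerate}
\item $\Gamma_{Q,y}$ is a state whose spectrum does not depend on $y$. Its surprisal has mean $\sum_jG(\nu_j)$ and variance at most $r$.
\item If $Q=\operatorname{diag}(\nu_j^2)$, the square of the kernel of $\Gamma_{Q,0}^{1/2}$ is the density of a centered Gaussian vector $(u,u')$. The pairs $(u_j,u_j')$ are independent, with variances $\nu_j^2$ and covariance $\nu_j\sqrt{\nu_j^2-1}$.
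\end{enumerate}
\end{lemma}

\pf
After a translation and a rotation of $\R^r$, the operator is a tensor product. So we may take $r=1$, $y=0$ and $Q=\nu^2$. Mehler's formula states that, for the suitably scaled orthonormal Hermite functions $\psi_k$ and $0\le z<1$,
\[
\sum_{k\ge0}z^k\psi_k(u)\psi_k(u')=\frac{\exp\Big(-\frac{1-z}{1+z}\frac{(u+u')^2}{8\nu}-\frac{1+z}{1-z}\frac{(u-u')^2}{8\nu}\Big)}{\sqrt{2\pi\nu(1-z^2)}}.
\]
Taking $z=(\nu-1)/(\nu+1)$ shows that $\Gamma_{Q,0}$ has eigenvalues $(1-z)z^k$. Its surprisal has mean $G(\nu)$ and variance $z\ln^2z/(1-z)^2\le1$.

The kernel of the square root is proportional to the same sum with $\sqrt z$ in place of $z$, and its square integrates to $\tr\Gamma_{Q,0}=1$. Under this density, $u+u'$ and $u-u'$ are independent with variances $2\nu t$ and $2\nu/t$, where $t=(1+\sqrt z)/(1-\sqrt z)=\nu+\sqrt{\nu^2-1}$. This proves the second part.\qed

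\medskip
Fix an {\it interlacing sequence} $1\le\mu_1<\nu_1<\mu_2<\dots<\mu_r<\nu_r$. Expand
\begin{equation}\label{phi}
\Phi(t)=\prod_{j=1}^r\frac{\mu_j^2-t}{\nu_j^2-t}=1-\sum_{j=1}^r\frac{v_j^2}{\nu_j^2-t}
\end{equation}
in partial fractions. The numerators are positive by interlacing, so we may take $v_j>0$. Define
\begin{equation}\label{parameters}
\chi=\sum_{j=1}^r\big(G(\nu_j)-G(\mu_j)\big),\qquad \kappa=\sum_{j=1}^r\frac{v_j^2}{\nu_j\sqrt{\nu_j^2-1}}.
\end{equation}
Since $\frac1\pi\int_0^1\frac{dt}{(y-t)\sqrt{t(1-t)}}=\frac1{\sqrt{y(y-1)}}$ for $y>1$, we have
\begin{equation}\label{arcsine}
1-\kappa=\frac1\pi\int_0^1\frac{\Phi(t)\,dt}{\sqrt{t(1-t)}}.
\end{equation}
In particular, $0<\kappa<1$.

Each charge level will be the sum of an offset $W$, which the channel reveals, and an independent standard normal variable $\xi$, which the channel encodes in a Gaussian state. Let $W$ take $m$ real values. Let $\iota(W)$ be the mutual information between $W$ and $W+\xi$, that is, the differential entropy of $W+\xi$ minus $\frac12\ln(2\pi e)$. Put
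\begin{equation}\label{discord}
\delta(W,\kappa)=\Pr\Big[\,\big|W_1-W_2+\sqrt{1+\kappa}\,\zeta_1\big|<\sqrt{1-\kappa}\,|\zeta_2|\,\Big],
\end{equation}
where $W_1,W_2$ are copies of $W$, the variables $\zeta_1,\zeta_2$ are standard normal, and all four are independent.

\begin{theorem} \label{gaussian}
If $\delta(W,\kappa)N\le(1-\eta)d$ with $0<\eta<1$, then
\[
\ln A_K(n,d)\le n\big(\iota(W)+\chi\big)+\sqrt{\frac{32n\big(r+(\ln m+2)^2\big)}\eta}+\ln\frac4\eta.
\]
\end{theorem}

\pf
Put $Q=\operatorname{diag}(\nu_j^2)$ and $Q_0=Q-vv^{T}$. By (\ref{phi}), $\det(Q_0-t)/\det(Q-t)=\Phi(t)$, so $Q_0$ has eigenvalues $\mu_j^2$. Let $X=W+\xi$. On the direct sum of $m$ copies of $L^2(\R^r)$, define the states
\[
\rho(x)=\bigoplus_w\Pr[W=w\mid X=x]\;\Gamma_{Q_0,(x-w)v}.
\]
Convolution of Gaussian densities gives $\E\,\Gamma_{Q_0,\xi v}=\Gamma_{Q,0}$, and hence
\begin{equation}\label{average}
\E\rho(X)=\bigoplus_w\Pr[W=w]\;\Gamma_{Q,0}.
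\end{equation}
Take independent copies $X_1,\dots,X_n$ of $X$. Let $\sigma$ be the permutation with $X_{\sigma(1)}>\dots>X_{\sigma(n)}$, and let $\rho=\rho(X_1)\otimes\dots\otimes\rho(X_n)$. Since $X$ has a density, $\sigma$ is uniform. So $(\sigma,\rho)$ is a channel, and $s_{ij}(\sigma)=\operatorname{sgn}(X_i-X_j)$.

We first compute the surprisals. That of $\rho(X)$ is $-\ln\Pr[W\mid X]$ plus an independent surprisal of $\Gamma_{Q_0,0}$. That of (\ref{average}) is $-\ln\Pr[W]$ plus an independent surprisal of $\Gamma_{Q,0}$. Therefore $\E\bar J-\E J=n(\iota(W)+\chi)$. The surprisal of any distribution on $m$ points exceeds $\ln m+t$ with probability at most $e^{-t}$, so its second moment is at most $(\ln m+2)^2$. Thus we may take $V=n(r+(\ln m+2)^2)$.

Next we choose the operators $T_{ij}$. Put $b_j=v_j/(\nu_j\sqrt{\nu_j^2-1})$ and note that $\Phi(1)\ge0$. By (\ref{phi}) and (\ref{parameters}),
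\begin{equation}\label{identities}
b^TQb+\Phi(1)=1,\qquad b\cdot v=\kappa,\qquad \sum_jb_j^2\,\nu_j\sqrt{\nu_j^2-1}=\kappa.
\end{equation}
The Hilbert space of the channel consists of functions of $(w_1,u_1),\dots,(w_n,u_n)$. Let $T_{ij}$ be multiplication by
\[
\E_\zeta\operatorname{sgn}(Y_i-Y_j),\qquad\text{where } Y_i=w_i+b\cdot u_i+\sqrt{\Phi(1)}\,\zeta_i
\]
and the $\zeta_i$ are independent standard normal variables.

Both terms in (\ref{dbar}) reduce to one computation. Let $(\xi_1,\xi_1')$ and $(\xi_2,\xi_2')$ be independent Gaussian pairs with standard marginals and correlation $\kappa$, independent of $W_1,W_2$. Consider
\[
W_1-W_2+\xi_1-\xi_2\qquad\text{and}\qquad W_1-W_2+\xi_1'-\xi_2'.
\]
Their half-sum and half-difference are jointly distributed as $W_1-W_2+\sqrt{1+\kappa}\,\zeta_1$ and $\sqrt{1-\kappa}\,\zeta_2$. By (\ref{discord}), the product of their signs has mean $1-2\delta(W,\kappa)$.

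The trace $\tr(T_{ij}\rho)$ is the integral of the multiplier against the diagonal of the kernel of $\rho$. So in the first term of (\ref{dbar}), each triple $(X_i,w_i,u_i)$ is distributed as $(W+\xi,\,W,\,\xi v+g)$, where $g$ is an independent Gaussian vector with covariance $Q_0$. By the first two identities in (\ref{identities}), $X_i-w_i$ and $Y_i-w_i$ are jointly Gaussian, standard and independent of $w_i$, with correlation $\kappa$. Hence
\[
\E\big[s_{ij}(\sigma)\tr(T_{ij}\rho)\big]=1-2\delta(W,\kappa).
\]

The second term is the integral of two copies of the multiplier against the squared kernel of $\bar\rho^{1/2}$. By (\ref{average}), the two copies share the offsets $w_i$. The pairs $(u_i,u_i')$ are independent of the offsets and have the law in Lemma \ref{mehler}(2), and the two copies use independent variables $\zeta_i,\zeta_i'$. By the first and third identities in (\ref{identities}), $Y_i-w_i$ and $Y_i'-w_i$ are again standard with correlation $\kappa$. Hence
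\[
\langle T_{ij},T_{ij}\rangle_{\bar\rho}=1-2\delta(W,\kappa).
\]
Thus $\bar d=\delta(W,\kappa)N$, and Theorem \ref{criterion} applies.\qed

\medskip
Geometric progressions give convenient parameters.

\begin{lemma} \label{geometric}
For all $\nu>1$ and $\epsilon>0$, there is an interlacing sequence with
\[
1-\kappa\le\frac2\pi\arcsin\frac1\nu,\qquad \chi\le\frac12G(\nu)+\epsilon.
\]
Consequently, the infimum of $(1-\kappa)e^{2\chi}$ over all interlacing sequences is at most $e/\pi$.
\end{lemma}

\pf
Put $\lambda=\nu^{1/(2r)}$, $\mu_j=\lambda^{2j-2}$ and $\nu_j=\lambda^{2j-1}$, so that $\mu_{r+1}=\nu$. For $0\le t\le1$,
\[
(\nu_j^2-t)^2-(\mu_j^2-t)(\mu_{j+1}^2-t)=t(\mu_{j+1}-\mu_j)^2\ge0.
\]
Hence $\Phi(t)^2\le\prod_j\frac{\mu_j^2-t}{\mu_{j+1}^2-t}=\frac{1-t}{\nu^2-t}$, and (\ref{arcsine}) gives
\[
1-\kappa\le\frac1\pi\int_0^1\frac{dt}{\sqrt{t(\nu^2-t)}}=\frac2\pi\arcsin\frac1\nu.
\]

The function $yG'(y)=y\operatorname{artanh}(1/y)$ is positive and decreasing. So the increments $a_i=G(\lambda^i)-G(\lambda^{i-1})$, $1\le i\le2r$, are positive and decreasing, with sum $G(\nu)$. Since $\chi=a_1+a_3+\dots+a_{2r-1}$, we get $2\chi\le G(\nu)+G(\lambda)$, and $G(\lambda)\to0$ as $r\to\infty$. For the last claim, let $\nu\to\infty$ and use $G(\nu)=\ln(e\nu/2)+o(1)$.\qed

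\subsection{Subquadratic distances}

For small relative distance we choose the offset so that the charge levels are nearly uniform on a long interval.

\begin{theorem} \label{main1}
If $1\le d=o(n^2)$, then
\[
A_K(n,d)^{1/n}\le\big(\pi^{-3/2}+o(1)\big)\frac{n^2}d.
\]
\end{theorem}

\pf
Fix an interlacing sequence and $0<\eta<1$. For a positive integer $L$, let $W$ be uniform on $\{j/L:1\le j\le L^2\}$. Comparing the law of $W+\xi$ with the density $e^{-\operatorname{dist}(x,[0,L])}/(L+2)$, we see that its differential entropy is at most
\[
\ln(L+2)+\E\operatorname{dist}(W+\xi,[0,L])=\ln L+O(1/L).
\]
Hence $\iota(W)\le\ln(L/\sqrt{2\pi e})+O(1/L)$.

A unimodal density bounded by $1$ has sum at most $L+1$ over any translate of $\frac1L\mathbb Z$. So the density of $W_1-W_2+\sqrt{1+\kappa}\,\zeta_1$ is at most $(L+1)/L^2$. Since $\E|\zeta_2|=\sqrt{2/\pi}$,
\[
\delta(W,\kappa)\le\frac{L+1}{L^2}\sqrt{\frac{8(1-\kappa)}\pi}.
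\]
Take the least $L$ for which the right side is at most $(1-\eta)d/N$. Then $L\to\infty$ and
\[
L=\frac{1+o(1)}{1-\eta}\sqrt{\frac{2(1-\kappa)}\pi}\;\frac{n^2}d.
\]
As $m=L^2=O(n^4)$, the error terms in Theorem \ref{gaussian} are $O(\sqrt n\ln n)$. Therefore
\[
A_K(n,d)^{1/n}\le(1+o(1))\frac{Le^\chi}{\sqrt{2\pi e}}=\frac{1+o(1)}{1-\eta}\cdot\frac{\sqrt{(1-\kappa)e^{2\chi}}}{\pi\sqrt e}\cdot\frac{n^2}d.
\]
This holds for every $\eta$ and every interlacing sequence, so Lemma \ref{geometric} finishes the proof.\qed

\medskip
Combining this with Proposition \ref{asymptotic}, we have:

\begin{corollary}
If $n\ll d\ll n^2$, then
\[
e^{-2}-o(1)\le\frac d{n^2}A_K(n,d)^{1/n}\le\pi^{-3/2}+o(1).
\]
In particular, for large $n$, $A_K(n,d)$ is less than $1.33^n$ times the Gilbert-Varshamov bound.
\end{corollary}

Numerically, $e^{-2}\approx0.1353$ and $\pi^{-3/2}\approx0.1796$, while the sphere-packing constant is $2e^{-2}\approx0.2707$.

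\subsection{Quadratic distances}

For $0<\delta\le\frac12$, let $R(\delta)=\limsup_n\frac1n\ln A_K(n,\lceil\delta N\rceil)$.

\begin{theorem} \label{main2}
For $0<\delta\le\frac12$,
\[
R(\delta)\le\min\left\{G\Big(\frac1{\sin\pi\delta}\Big),\ \frac12\,G\Big(\frac1{\cos(\frac\pi2\cos\pi\delta)}\Big)\right\}.
\]
\end{theorem}

\pf
Take $W=0$, so that $\iota(W)=0$. By the rotational invariance of $(\zeta_1,\zeta_2)$,
\[
\delta(0,\kappa)=\frac2\pi\arctan\sqrt{\frac{1-\kappa}{1+\kappa}}=\frac{\arccos\kappa}\pi.
\]
Fix $0<\theta<\pi\delta$. By Theorem \ref{gaussian}, $R(\delta)\le\chi$ whenever $\kappa\ge\cos\theta$. The sequence $\mu_1=1$, $\nu_1=1/\sin\theta$ has $\kappa=\cos\theta$ and $\chi=G(1/\sin\theta)$. Lemma \ref{geometric} with $\nu=1/\cos(\frac\pi2\cos\theta)$ gives $\kappa\ge\cos\theta$ and $\chi\le\frac12G(\nu)+\epsilon$. Let $\epsilon\to0$ and $\theta\to\pi\delta$.\qed

\medskip
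The first expression is the exponent of Kabatiansky and Levenshtein \cite{KL} for spherical codes of angle $\pi\delta$. Expanding it at $\delta=\frac12$ and using Proposition \ref{asymptotic}, we obtain:

\begin{corollary}
As $\epsilon\to0^+$,
\[
\frac92\,\epsilon^2\le R\Big(\frac12-\epsilon\Big)\le\Big(\frac{\pi^2}2+o(1)\Big)\epsilon^2\ln\frac1\epsilon.
\]
\end{corollary}

By contrast, the sphere-packing exponent does not tend to zero as $\delta\to\frac12$. Table \ref{tbl} compares the three exponents.

\begin{table}[!htb]
\centering
\caption{Bounds on $R(\delta)$, rounded to three decimals}
\label{tbl}
\begin{tabular}{c|ccc}
$\delta$ & Gilbert-Varshamov & Theorem \ref{main2} & Sphere-packing \\ \hline
$0.10$ & $1.082$ & $\mathbf{1.436}$ & $1.731$ \\
$0.20$ & $0.485$ & $\mathbf{0.755}$ & $1.082$ \\
$0.30$ & $0.193$ & $\mathbf{0.372}$ & $0.723$ \\
$0.40$ & $0.046$ & $\mathbf{0.120}$ & $0.485$ \\
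$0.45$ & $0.011$ & $\mathbf{0.038}$ & $0.394$ \\
$0.50$ & $0$ & $\mathbf{0}$ & $0.316$
\end{tabular}
\end{table}

\section{An upper bound for all distances of at least linear order} \label{linear}

When $d/n$ is a small constant, Theorem \ref{main1} is weaker than the sphere-packing bound. We therefore apply Theorem \ref{criterion} to a classical channel acting on the permutation itself. The result is an analogue of the Elias-Bassalygo bound \cite{Bassalygo}. For $k\ge1$ put
\[
p_k=\frac{F(k\beta)-F((k+1)\beta)}\beta.
\]

\begin{lemma}{\rm\cite{Mallows}} \label{inversion}
Under $P_\beta$, the symbols $i$ and $i+k$ form an inversion with probability $p_k$.
\end{lemma}

\pf
Rearranging a set of consecutive symbols among their own positions changes no inversion involving another symbol. So their relative order has the Mallows distribution with parameter $\beta$, and the probability in question depends only on $k$. Its sum over $1\le k<i$ is $\E\,x(i)$. Now take differences in (\ref{moments}).\qed

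\begin{theorem} \label{elias}
Let $0<w<N/2$, $\beta=\beta_w$ and $0<\eta<1$. If
\[
2\sum_{k=1}^{n-1}(n-k)p_k(1-p_k)\le(1-\eta)d,
\]
then $\ln A_K(n,d)\le\ln n!-h(w)+\sqrt{32n/\eta}+\ln(4/\eta)$.
\end{theorem}

\pf
Let $\rho$ be the diagonal matrix with entries $P_\beta(\tau^{-1}\sigma)$, $\tau\in S_n$. Then $\bar\rho$ is the identity divided by $n!$. So $\bar J=\ln n!$ and $\E J=h(w)$, and by (\ref{moments}) we may take $V=n$.

Let $T_{ij}$ be diagonal with entries $T_{ij}(\tau)=\sum_\gamma P_\beta(\gamma)s_{ij}(\tau\gamma)$. Both $\E[s_{ij}(\sigma)\tr(T_{ij}\rho)]$ and $\langle T_{ij},T_{ij}\rangle_{\bar\rho}$ equal the average of $T_{ij}(\tau)^2$. The symbols $\tau(a),\tau(b)$ appear in $\tau\gamma$ in the order in which $a,b$ appear in $\gamma$. By Lemma \ref{inversion}, for every $\tau$,
\[
\sum_{i<j}T_{ij}(\tau)^2=\sum_{k=1}^{n-1}(n-k)(1-2p_k)^2.
\]
Thus $\bar d=2\sum_k(n-k)p_k(1-p_k)$, and Theorem \ref{criterion} applies.\qed

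\medskip
For example, $\beta=\ln2$ gives $\sum_kp_k=1$ and $\sum_kp_k^2>0.211$. Hence $A_K(n,d)\le n!/(4-o(1))^n$ for $d\ge1.58n$. The sphere-packing bound reaches this value only at $d=(2-o(1))n$. In general we have:

\begin{theorem} \label{uniform}
For every $D>0$ there is $c>0$ such that, for all large $n$ and all $Dn\le d\le N/2$,
\[
A_K(n,d)\le e^{-cn}\,\frac{n!}{B_K(d/2)}.
\]
\end{theorem}

\pf
Put $\beta_0=\ln(1+2/D)$ and $a=\frac12F(2+2\beta_0)\in(0,\frac12)$. Let $w=(1+a/2)d/2$ and $\beta=\beta_w$. Then $Dn/2\le w\le\frac5{16}N$. By (\ref{moments}), $w\le n/(e^\beta-1)$, so $\beta\le\beta_0$.

The function $F(y)e^{y/2}=(y/2)/\sinh(y/2)$ is decreasing. Hence $-F'\ge F/2$, and
\begin{equation}\label{decay}
F((k+1)\beta)\le e^{-k\beta/2}F(\beta),\qquad p_k\ge\tfrac12F((k+1)\beta).
\end{equation}
Let $k_0=\lceil2/\beta\rceil$. The sums of the $p_k$ telescope, so the first inequality gives $\sum_{k>k_0}p_k\le e^{-1}\sum_{k\ge1}p_k$. The weights $n-k$ decrease. Therefore the terms with $k\le k_0$ contribute at least half of $w=\sum_{k<n}(n-k)p_k$. For these terms, the second inequality gives $p_k\ge a$. Thus
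\[
2\sum_{k<n}(n-k)p_k(1-p_k)\le(2-a)w=(1-a^2/4)d.
\]
By Theorem \ref{elias}, $\ln A_K(n,d)\le\ln n!-h(w)+O_D(\sqrt n)$. By concavity and (\ref{volume}),
\[
h(w)\ge h(d/2)+\beta(w-d/2)\ge\ln B_K(d/2)+\frac a{2+a}\,\beta w.
\]

It remains to show that $\beta w$ is at least a constant times $n$. By (\ref{decay}), $w\ge\frac N2F(n\beta)$, so $F(n\beta)\le\frac58$. Since $F(y)\ge1-y/2$, we get $n\beta\ge\frac34$. Keeping only the terms with $i\ge n/2+1$,
\[
\beta w=\sum_{i=1}^n\big(F(\beta)-F(i\beta)\big)\ge\lfloor n/2\rfloor\,F(\beta_0)\big(1-e^{-3/16}\big).
\]
This completes the proof.\qed

\section{Conclusions} \label{conclusion}

Under Kendall's $\tau$-metric, the sphere-packing bound and its double-ball refinement are exponentially too large at every distance from linear order up to half the diameter. For $n\ll d\ll n^2$, Theorem \ref{main1} removes more than half of the gap between the known exponents. Near half the diameter, Theorem \ref{main2} leaves only a logarithmic factor in the exponent.

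We have not determined the exponent. The Gilbert-Varshamov bound still gives the best lower exponent, and we do not claim that our channels are optimal. The method also gives nothing new for fixed $d$, where the constant-factor gap studied in \cite{Barg,WZYG} remains open.

\end{document}
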